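\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\MaxBatch}{\mbox{\sc MaxBatchThroughput}}

\title{Maximum Throughput on a Batching Machine in Cubic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the scheduling of $n$ equal-length jobs with release times and deadlines on a machine that
runs up to $b$ jobs together as one batch. The goal is to complete as many jobs as possible, optionally
with a budget $K$ on the number of batches. The known algorithms are dynamic programs of high degree:
$O(n^8)$ for the problem without a budget, and $O(Kn^5)$ for the budgeted problem with unit jobs in slotted time.

We give an algorithm that computes the optimum for all budgets at once in time $O(n^3)$, for every
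capacity and every job length. This matches the bound known for minimizing the number of batches when no
job may be dropped. We also prove that the optimal throughput is a concave function of the budget.

The algorithm removes the jobs one at a time, in order of deadlines, and records their effect in a
table with the Monge property. When no jobs remain, the number of jobs credited to a batch depends only on its own
start time and that of the previous batch, just as if the capacity were unbounded.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}
\label{sec: introduction}

We study throughput maximization for equal-length jobs on a parallel batching machine. Each of $n$ jobs has a release
time and a deadline. The machine runs one batch at a time, and a batch takes time $p$ and holds at most $b$ jobs.
We want to complete as many jobs as possible by their deadlines. In the three-field notation this is
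$1\,|\,\mbox{p-batch},\,b<n,\,r_j,\,p_j=p\,|\sum U_j$. Since running a batch typically has a fixed cost, we also allow a
budget $K$ on the number of batches. For $p=1$ and integer data this is throughput maximization in the
active-time model~\cite{CGK14}. Equivalently, we choose $K$ integer points, each able to serve $b$ intervals that
contain it, so as to serve as many intervals as possible.

Fast algorithms are known when all jobs must be scheduled. Ikura and Gimple~\cite{IG86} solved the case in which
release times and deadlines are ordered in the same way. Condotta, Knust and Shakhlevich~\cite{CKS10} test the feasibility of
general instances in time $O(n^2)$, and Koehler and Khuller~\cite{KK13} minimize the number of batches in time $O(n^3)$.

The bounds are much higher when we must also decide which jobs to drop. Baptiste~\cite{Bap00} proved that the
problem is polynomial, even with job weights, using an $O(n^8)$-time dynamic program. It guesses the position of the job with the
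latest deadline and splits the instance there. Chang, Gabow and Khuller~\cite{CGK14} applied this approach
to the budgeted problem. For unit jobs in slotted time, the bound quoted for their algorithm in the recent work of Albers and
van der Heijden~\cite{AH26} is $O(Kn^5)$. A dynamic program of the same type solves capacitated interval stabbing~\cite{ELRSSS08}.
We know of no faster algorithm for general $b$.

The case $b=1$ has its own history. Chrobak, D\"urr, Jawor, Kowalik and Kurowski~\cite{CDJKK06} showed that an early algorithm of
Carlier~\cite{Car81} is incorrect. They also showed that a left-to-right dynamic program that stores partial schedules must store exponentially many, and
they gave an $O(n^5)$-time algorithm based on~\cite{Bap99}. Vakhania~\cite{Vak13} later published an $O(n^2\log n)$-time algorithm for $b=1$;
we do not improve on that special case. With the number of machines in the input, the problem is
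NP-hard already for $b=1$~\cite{HM25}.

We show that, for any capacity, choosing the jobs can be done within the cubic bound of~\cite{KK13}. The results are organized as follows.
\begin{itemize}
\item In Sections~\ref{sec: tables} and~\ref{sec: exchange} we prove that the jobs can be replaced by a single table
	with the Monge property, without changing the optimal throughput for any budget.
\item In Section~\ref{sec: algorithm} we use this table to compute the optimal throughput for all budgets, and an optimal schedule for a given
	budget, in time $O(n^3)$. The bound does not depend on $b$, $p$ or $K$.
\item In Section~\ref{sec: tradeoff} we minimize the number of batches under a throughput requirement in the same time.
	We also show that the optimal throughput is concave in the budget.
\end{itemize}

Our approach is a reduction to the case of unbounded capacity, which is essentially the problem of hitting the most
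intervals with $K$ points. That problem has a simple dynamic program in which each point is credited with
the intervals that it hits and its predecessor misses~\cite{JSW97,CGLN14}. With bounded capacity these credits are wrong, because a
job may have to wait through a long run of full batches. Our main contribution is a rule that
corrects them, one job at a time. The analysis uses the familiar uncrossing of paths in Monge
graphs (see~\cite{AST94,BKR96}). The implementation stores a Monge table through its sparse second differences, as is done for unit-Monge
matrices~\cite{Tis15}. All proofs are self-contained.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}
\label{sec: preliminaries}

All times are nonnegative integers, and arithmetic on input numbers takes unit time. Job $j$ has release time $r_j$ and deadline $d_j$.
It is more convenient to work with its \emph{latest start time} $\ell_j=d_j-p$. We assume that $r_j\le \ell_j$ and $1\le b\le n$.

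A \emph{schedule} is a sequence of disjoint job sets $B_1,\dots,B_u$, called \emph{batches}, with start times $s_1,\dots,s_u$.
We require that $|B_i|\le b$, that $s_{i+1}\ge s_i+p$, and that $r_j\le s_i\le \ell_j$ for all $j\in B_i$. Empty batches are allowed.
The \emph{throughput} is $\sum_i|B_i|$, and $N(K)$ denotes the maximum throughput of a schedule with at most $K$ batches.
The optimum without a budget is $N(n)$. The \emph{entry time} of batch $i$ is the time when the machine becomes
available for it, namely $x_1=0$ and $x_i=s_{i-1}+p$ for $i>1$.

\paragraph{Normalizing the instance.}
We need a short time horizon, and we need the release times to be in general position.

\begin{lemma}\label{lem: normalize}
In time $O(n^2)$ we can change $p$ and the numbers $r_j,\ell_j$, without changing the function $N$, so that
$p=2n$, all $r_j$ and $\ell_j$ are smaller than $T=4n^2$, and the release times are distinct modulo $p$.
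The nonempty batches of any schedule of the new instance can be run in the same order in the original instance.
\end{lemma}

\begin{proof}
We first shorten the horizon. Order the jobs by release times, let $a_1=r_1$ and $a_j=\max(r_j,a_{j-1}+2p)$, and let $U$ be the set of
integers in the disjoint intervals $[a_j,a_j+2p)$. Then $|U|=2np$, and $U$ contains all integers in $[r_j,a_j+2p)$, for each $j$.
If $q\ge 1$ jobs are released in $[a,t]$ and $2pq>t-a$, then the last of them has $a_j+2p\ge a+2pq>t$, and so $t\in U$.

Given a schedule, drop its empty batches and reschedule the others, in any order, so as to minimize the sum of start times.
We claim that all batches now run inside $U$. Let $t\in[s,s+p)$, where $s$ is the start time of a batch. Go back from this batch for as long as
the idle time between consecutive batches is less than $p$. This gives $q\ge1$ batches, the first starting at some time $a\ge s-(q-1)(2p-1)$,
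and no batch runs in $[a-p,a)$. None of the $q$ batches can be moved to start at $a-p$, so each contains a job released in $[a-p+1,t]$.
As $t-(a-p+1)<2pq$, we get $t\in U$.

Number the elements of $U$ as $u_0<u_1<\dots<u_{2np-1}$. Replace $r_j$ by its index, and replace $\ell_j$ by the largest $i$ with $u_i\le \ell_j$.
A schedule that runs inside $U$ gives a schedule of the new instance. Conversely, a schedule of the new instance gives a schedule of the old one through the map $i\mapsto u_i$.

Next, write each of the $2n$ numbers $r_j,\ell_j$ as $\alpha p+\beta$, with $0\le\alpha<2n$ and $0\le\beta<p$. Rank these numbers from $0$ to $2n-1$
in order of $\beta$, placing release times before latest start times in case of ties. Replace each number by $2n\alpha$ plus its rank, and replace $p$ by $2n$.
This preserves the truth value of every inequality $r_j+hp\le \ell_{j'}$ with integer $h$. Nonempty batches $B_1,\dots,B_u$ can be run in this order if and only if
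$r_j+(i'-i)p\le \ell_{j'}$ for all $i\le i'$, $j\in B_i$ and $j'\in B_{i'}$, as one sees by starting each batch as early as possible.
So the same sequences of batches are feasible before and after this change.
\end{proof}

From now on the instance is normalized, and the jobs are numbered so that $\ell_1\le \ell_2\le\dots\le \ell_n$.

\paragraph{Monge tables.}
A \emph{table} $L$ assigns a nonnegative integer $L(x,s)$ to each pair of times $x\le s$. For $x<s$ we let
\[
	\Delta(x,s) \;=\; L(x,s)-L(x+1,s).
\]
We call $L$ \emph{Monge} if, for each $x$, the value $\Delta(x,s)$ is nonnegative and non-increasing in $s$.
Summing these differences shows that, in a Monge table, $L(x,s)$ is non-increasing in $x$ and
\begin{equation}\label{eqn: monge}
	L(x',s')-L(x',s)\;\ge\; L(x,s')-L(x,s) \qquad\mbox{for } x\le x'\le s\le s'.
\end{equation}
We write $w(t)=L(t,t)$, and we say that time $t$ is \emph{full} if $w(t)\ge b$. Finally, for $1\le c\le b$ we let
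\[
	\varphi_c(x) \;=\; p+\min\{\, s\ge x : L(x,s)\ge c \,\},
\]
with $\varphi_c(x)=\infty$ if there is no such $s$, and with $\varphi_c(\infty)=\infty$. We abbreviate $\varphi=\varphi_b$.
If $L$ is Monge then each $\varphi_c$ is non-decreasing.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Building the Tables}
\label{sec: tables}

In this section we define tables $L_0,L_1,\dots,L_n$, where $L_k$ stands in for jobs $1,\dots,k$, and we establish two structural
properties of these tables.

\paragraph{Unbounded capacity.}
Suppose first that the capacity plays no role. Each job can then join the first batch that starts at or after its release time, provided that this batch is not too late for it.
A batch with entry time $x$ and start time $s$ thus receives the jobs $j$ with $x<r_j+p$ and $r_j\le s\le \ell_j$.
If $L(x,s)$ is the number of such jobs, the problem is to maximize $\sum_i L(x_i,s_i)$.
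This is the formulation used for interval hitting in~\cite{JSW97,CGLN14}.

\paragraph{Bounded capacity.}
We aim for a formulation of the same kind, with objective $\sum_i\min(b,L_n(x_i,s_i))$. We reach it through intermediate problems.

A \emph{$k$-schedule} is a schedule of jobs from $\{k+1,\dots,n\}$ in which each batch $i$ also holds an integer number $c_i\ge 0$ of \emph{credits}, subject to
\[
	c_i\le L_k(x_i,s_i) \qquad\mbox{and}\qquad c_i+|B_i|\le b .
\]
Its \emph{value} is $\sum_i(c_i+|B_i|)$. Let $N_k(K)$ be the maximum value of a $k$-schedule with at most $K$ batches.
We set $L_0\equiv 0$, so that $N_0=N$. An $n$-schedule contains only credits.

We now define $L_k$ from $L_{k-1}$. Whenever $k$ is fixed, we write $L=L_{k-1}$, $L'=L_k$, $r=r_k$ and $\ell=\ell_k$.
Notions such as $\Delta$, $w$, $\varphi$ and fullness refer to $L$, and their primed versions refer to $L'$.
\begin{itemize}
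\item An \emph{orbit} is a sequence of finite times $t_0,t_1,\dots,t_m$, with $m\ge0$, such that $t_0<r+p$ and $t_{j+1}=\varphi(t_j)$ for $j<m$.
	An \emph{orbit point} is a time that lies on some orbit.
\item Time $t$ is \emph{steady} if $t-jp$ is full for every $j\ge1$ with $t-jp\ge r$.
\item If $x$ is steady, let $\tau(x)=x$. Otherwise, let $\tau(x)$ be the smallest orbit point greater than $x$, or $\infty$ if there is none.
\end{itemize}
All times before $r+p$ are steady. If $t\ge r+p$ is steady, then $t-p$ is steady and full, so $t=\varphi(t-p)$.
Hence every steady time is an orbit point. The new table is
\begin{equation}\label{eqn: update}
	L'(x,s) \;=\;
	\begin{cases}
		\max\{\, L(x,s),\; L(\tau(x),s)+1 \,\} & \mbox{if } r\le s\le \ell \mbox{ and } \tau(x)\le s,\\
		L(x,s) & \mbox{otherwise.}
	\end{cases}
\end{equation}
Note that $L'\ge L$, and that $L_k(x,s)=0$ for $s>\ell_k$.

Here is the idea behind~(\ref{eqn: update}). An orbit describes batches that are filled by credits and run as early as possible, while job $k$ waits.
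If the last of them ends at time $t$, then $k$ can join the next batch. A table cannot remember this history, so it offers the extra credit to
any batch whose entry time is \emph{strictly before} $t$. The credit for $k$ in the first batch of the orbit lets us get ahead in this way. Conversely, a
schedule that overtakes the orbit must have left room in some batch. An orbit without idle time cannot be overtaken, and for this reason
steady times receive the credit themselves.

Credits need not correspond to jobs that could run in the same batch. For example, ignoring the normalization, take $b=1$, $p=10$, and three jobs with
$[r_j,\ell_j]=[5,5]$, $[17,17]$ and $[1,40]$. For $k=3$ the orbit points after time $10$ are $15$, which is steady, and $27$, which is not.
Batches started at times $1$, $15$ and $27$ earn one credit each in $L_3$, although no real schedule with these start times completes more than one job.
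The proof of Lemma~\ref{lem: credits to jobs} will move them to times $5$, $17$ and $27$.

\paragraph{The Monge property.}
We first check that the update keeps the table Monge.

\begin{lemma}\label{lem: monge}
Every table $L_k$ is Monge.
\end{lemma}

\begin{proof}
Assume that $L$ is Monge. Let $\gamma(x)$ be the smallest $s\ge\tau(x)$ such that $\Delta(y,s)=0$ for all $y$ with $x\le y<\tau(x)$,
and let $\gamma(x)=\infty$ if $\tau(x)=\infty$. By~(\ref{eqn: update}), for $r\le s\le\ell$ and $x\le s$, the difference $L'(x,s)-L(x,s)$ is $1$ if $s\ge\gamma(x)$, and $0$ otherwise.

Now let $r\le s\le \ell$ and $x<s$. Put $\chi(s)=1$ if $s\ge\gamma(x+1)$, and $\chi(s)=0$ otherwise. We claim that
\begin{equation}\label{eqn: differences}
	\Delta'(x,s)\;=\;
	\begin{cases}
		\Delta(x,s)+1-\chi(s) & \mbox{(a) if $x$ is steady,}\\
		\max\{\Delta(x,s),1\}-\chi(s) & \mbox{(b) if $x$ is not steady and $x+1$ is an orbit point,}\\
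		\max\{\Delta(x,s)-\chi(s),0\} & \mbox{(c) otherwise.}
	\end{cases}
\end{equation}
In all cases $L'(x+1,s)=L(x+1,s)+\chi(s)$. In case~(a) we have $L'(x,s)=L(x,s)+1$. In case~(b) we have $\tau(x)=x+1$, so
$L'(x,s)=L(x+1,s)+\max\{\Delta(x,s),1\}$. In case~(c) we have $\tau(x)=\tau(x+1)$. Then $L(x,s)$ increases by $\chi(s)$ if $\Delta(x,s)=0$,
and it does not change if $\Delta(x,s)>0$. This proves~(\ref{eqn: differences}).

If $x+1<r+p$, then $x$ and $x+1$ are both steady, and $\Delta'(x,s)=\Delta(x,s)$ for all $s>x$.
Otherwise, (\ref{eqn: differences}) applies to all $s$ with $x<s\le\ell$, and $\Delta'(x,s)=0$ for $s>\ell$.
Each expression in~(\ref{eqn: differences}) is nonnegative and non-increasing in $s$, so $L'$ is Monge.
\end{proof}

\paragraph{Small jumps.}
The second property says, roughly, that delaying a run of back-to-back batches by one time unit gains at most one credit.
For a table $L$ and a time $t\ge1$, define the \emph{jump}
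\[
	J(t)\;=\;L(t-1,t)-w(t-1).
\]
Call $t$ a \emph{step} if $J(t)>0$ and $t-1$ is not full. Call $t$ an \emph{ascent} if $w(t)>w(t-1)$.
Since $L(t-1,t)\ge w(t)$, every ascent has a positive jump. We say that $t'$ \emph{precedes} $t$ if $t'=t-jp$ for some $j\ge1$.
We will use two facts, which hold because $L$ is Monge.
\begin{description}
\item[(F1)] \emph{If $\varphi(x)=s+p$ and $s>x$, then $s$ is a step and $L(x,s-1)\ge b-J(s)$.}
	Indeed, we have $w(s-1)\le L(x,s-1)<b\le L(x,s)$, and (\ref{eqn: monge}) gives $J(s)\ge L(x,s)-L(x,s-1)$.
\item[(F2)] \emph{Every orbit point that is not steady is preceded by a step.}
	Suppose that no step precedes the last point of an orbit $t_0,\dots,t_m$. Applying (F1) for $j=m-1,\dots,0$, we find that $t_j=t_{j+1}-p$ and that $t_j$ is full.
	Since $t_0<r+p$, the point $t_m$ is steady.
\end{description}

\begin{lemma}\label{lem: jumps}
Every table $L_k$ has the following properties.
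\begin{description}
\item[(i)] $J(t)\le 1$ for all $t\ge1$.
\item[(ii)] If $J(t)>0$ then $t\equiv r_j \pmod p$ for some job $j\le k$.
\item[(iii)] No step precedes an ascent.
\end{description}
\end{lemma}

\begin{proof}
This is clear for $L_0$. Assume that it holds for $L=L_{k-1}$. Because the release times are distinct modulo $p$,
property~(ii) shows that $J(t)\le0$ whenever $t\equiv r\pmod p$.

Call $t$ \emph{critical} if $r<t\le\ell$, $t$ is an orbit point, and $t-1$ is not steady.
Consider a time $t\ge 1$ that is neither critical nor equal to $r$. There are three possibilities.
If $t\notin[r,\ell]$, then $L(t-1,t)$ and $w(t)$ do not change, and $w(t-1)$ does not decrease.
If $r<t\le \ell$ and $t-1$ is steady, then $L(t-1,t)$ and $w(t-1)$ both increase by $1$, and $w(t)$ increases by at most $1$.
In the remaining case none of these three values changes. So $J'(t)\le J(t)$, and $t$ is a step (an ascent) of $L'$ only if it is a step (an ascent) of $L$.

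Next we claim that every critical time $t$ is preceded by a step of $L$. If $t$ is not steady, this is (F2).
If $t$ is steady then, since $t-1$ is not, some time $\alpha>r$ that precedes $t$ is full while $\alpha-1$ is not full.
This $\alpha$ is both a step and an ascent of $L$, which proves the claim.

By the claim, a critical time $t$ is congruent to the release time of a job $j<k$, and it is not an ascent of $L$.
Also $w'(t-1)=w(t-1)$ and $L'(t-1,t)=\max\{L(t-1,t),w(t)+1\}$. Therefore $J'(t)\le1$. If $r\ge1$, we also have $J'(r)\le J(r)+1\le 1$.
This proves (i) and (ii) for $L'$.

For (iii), suppose that a step $v$ of $L'$ precedes an ascent $t$ of $L'$. Both have positive jumps in $L'$.
No time congruent to $r$ is critical, so among these times only $r$ itself can have a positive jump in $L'$. Hence $t\not\equiv r\pmod p$.
By the two paragraphs on non-critical and critical times,
\begin{equation}\label{eqn: old step}
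	\mbox{$v$ is a step of $L$ or is preceded by one.}
\end{equation}
So $t$ is not an ascent of $L$. This means that $t$ is critical and $w'(t)>w(t)$, which forces $t$ to be steady. Take $\alpha$ as above.
Every time $t'\ge r$ that precedes $t$ is full. If $t'-1$ is not full, then $t'$ is both a step and an ascent of $L$, and (iii) for $L$ gives $t'=\alpha$.
Thus $t'-1$ is full for all such $t'\ne\alpha$. We now compare $v$ with $\alpha$.
\begin{itemize}
\item We cannot have $v<\alpha$, by~(\ref{eqn: old step}) and because $\alpha$ is an ascent of $L$.
\item We cannot have $v>\alpha$, because then $v-1$ would be full.
\item If $v=\alpha$, then $\alpha-1$ is steady and lies in $[r,\ell]$. Using (i) for $L$, we obtain
	$w'(\alpha-1)=w(\alpha-1)+1\ge w(\alpha)\ge b$. So $\alpha$ is not a step of $L'$.
\end{itemize}
This contradiction completes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

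\section{Exchanging Jobs and Credits}
\label{sec: exchange}

We now prove that $N_k=N_{k-1}$, keeping the notation of the previous section. In both directions we use the order of the jobs in the same way:
every job $f\ge k$ has $\ell_f\ge\ell$, so it can be postponed to any start time up to $\ell$.

\paragraph{From jobs to credits.}
Say that $x$ is \emph{ahead of} an orbit point $t$ if $x<t$, or if $x=t$ and $t$ is steady. In this situation $\tau(x)\le t$, so (\ref{eqn: update}) gives
\begin{equation}\label{eqn: ahead}
	L'(x,s)\;\ge\; L(t,s)+1 \qquad\mbox{for } \max(r,t)\le s\le\ell .
\end{equation}

\begin{lemma}\label{lem: jobs to credits}
$N_k(K)\ge N_{k-1}(K)$ for every $K$.
\end{lemma}

\begin{proof}
Take a $(k-1)$-schedule. If it does not contain job $k$ then it is also a $k$-schedule, so assume that it does.
Let $h$ be the first batch with $s_h\ge r$, and let $i\ge h$ be the first batch from $h$ on with $c_i<b$. Job $k$ is in batch $i$ or in a later one, so $s_i\le\ell$.
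We may assume that $k\in B_i$. Otherwise we move $k$ there, swapping it with a job of $B_i$ if $B_i\neq\emptyset$.

Let $m=i-h$ and $t_0=x_h$, and note that $t_0<r+p$. Batches $h,\dots,i-1$ hold $b$ credits each and no jobs.
Define $t_{j+1}=\varphi(t_j)$ for $j<m$. By induction $t_j\le x_{h+j}$, so $t_0,\dots,t_m$ is an orbit with $t_m\le x_i\le\ell$.
Define also $y_0=t_0$ and $y_{j+1}=\varphi'(y_j)$. Since $L'\ge L$, we have $y_j\le t_j$.

We claim that $y_j$ is ahead of $t_j$ for all $j\le m$. This holds for $j=0$, since $t_0$ is steady. Assume it for some $j<m$.
If $t_{j+1}$ is steady there is nothing to prove, so assume that it is not. Then $s=t_{j+1}-p$ lies in $[r,\ell]$.
It suffices to show that $y_j\le s-1$ and $L'(y_j,s-1)\ge b$, as this yields $y_{j+1}<t_{j+1}$.

Suppose first that $s>t_j$. By (F1) and Lemma~\ref{lem: jumps}(i), $s$ is a step and $L(t_j,s-1)\ge b-1$.
By Lemma~\ref{lem: jumps}(ii) we have $s\ne r$, so $s-1\ge r$. Now (\ref{eqn: ahead}) gives $L'(y_j,s-1)\ge b$.

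Suppose next that $s=t_j$, so that $t_j$ is full. Then $t_j$ is not steady, since otherwise $t_{j+1}$ would be steady too. Hence $y_j<t_j$.
By (F2) and Lemma~\ref{lem: jumps}(iii), $t_j$ is not an ascent. Therefore $L'(y_j,s-1)\ge w(t_j-1)\ge w(t_j)\ge b$. The claim follows.

Replace batches $h,\dots,i-1$ by batches that start at times $y_1-p,\dots,y_m-p$ and hold $b$ credits each.
The entry time of batch $i$ becomes $y_m$, and by~(\ref{eqn: ahead}) we have
$L'(y_m,s_i)\ge L(t_m,s_i)+1\ge c_i+1$. So we can replace job $k$ by one more credit in batch $i$.
The result is a $k$-schedule with the same value and the same number of batches.
\end{proof}

\paragraph{From credits to jobs.}
A $k$-schedule may use the new credits in many batches, while only one job $k$ is available to pay for them.
The Monge property supplies the remaining payments.

\begin{lemma}\label{lem: credits to jobs}
Every $k$-schedule can be converted into a $(k-1)$-schedule with the same number of batches and at least the same value.
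\end{lemma}

\begin{proof}
We process the batches from left to right. When we reach batch $i$, all earlier batches satisfy the conditions of a $(k-1)$-schedule, and job $k$ occurs, if at all, in one of them.
Batch $i$ and the later batches are still unchanged, and so are their entry times. If $c_i\le L(x_i,s_i)$, we move on.

Otherwise, by~(\ref{eqn: update}), we have $r\le s_i\le\ell$, the orbit point $t=\tau(x_i)$ satisfies $x_i\le t\le s_i$, and $c_i\le L(t,s_i)+1$.
Remove one credit from batch $i$. This batch is now valid for $L$ with any entry time up to $t$, and it has room for one more job.
It remains to recover the lost unit of value. If job $k$ is not in the current schedule, we add it to $B_i$.

So assume that $k$ is in an earlier batch. Let $h$ be the first batch with $s_h\ge r$, and let $q=i-h$.
Then $q\ge1$, job $k$ is in one of the batches $h,\dots,i-1$, and $x_a\ge r+p$ for all $a>h$. In particular, $t\ge r+p$.
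Choose an orbit $t_0,\dots,t_m=t$, and note that $m\ge1$. If $t$ is steady, we choose the orbit $t_j=t-(m-j)p$ with $r\le t_0<r+p$.

\smallskip\noindent
\emph{Case 1: $q\le m$ and $x_h\le t_{m-q}$.}
Replace batches $h,\dots,i-1$ by batches that start at times $t_{m-q+1}-p,\dots,t_m-p$ and hold $b$ credits each and no jobs.
These batches are valid for $L$, and their value is at least that of the batches they replace. The entry time of batch $i$ becomes $t$.
Job $k$ has been removed, so we add it to $B_i$.

This case always applies when $x_i=t$. Indeed, then $t$ is steady, and $x_{i-j}\le t-jp$ for $0\le j\le q$.
From $t-(q-1)p\ge x_{h+1}\ge r+p>t-mp$ we get $q\le m$, and then $x_h\le t-qp=t_{m-q}$.

\smallskip\noindent
\emph{Case 2: Case 1 does not apply.}
Then $x_i<t_m$. There is an index $j$ with $1\le j\le\min(q,m)$ and $x_{i-j}\ge t_{m-j}$. If $q\le m$ we can take $j=q$.
If $q>m$ we can take $j=m$, because then $x_{i-m}\ge r+p>t_0$. Choose the smallest such $j$, and let
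\[
	a=i-j,\qquad z=t_{m-j},\qquad s=t_{m-j+1}-p .
\]
By the choice of $j$ we have $x_{a+1}<t_{m-j+1}$, and so $z\le x_a\le s_a<s$.
Since $\varphi(z)=s+p$, we have $L(z,s_a)<b\le L(z,s)$. Using~(\ref{eqn: monge}), we obtain
\[
	L(x_a,s)\;\ge\; L(x_a,s_a)+1\;\ge\; c_a+1
	\qquad\mbox{and}\qquad
	c_a\;\le\; L(z,s_a)\;<\;b .
\]
Postpone batch $a$ to time $s$ and give it one more credit. If $B_a\ne\emptyset$, move one of its jobs to $B_i$; in either case batch $a$ respects the capacity.
The jobs involved are postponed to times not exceeding $s_i\le\ell$, so they meet their deadlines.
Finally, replace batches $a+1,\dots,i-1$ by batches that start at times $t_{m-j+2}-p,\dots,t_m-p$ and hold $b$ credits each and no jobs. This loses no value, and
the entry time of batch $i$ becomes $t$. The credit added to batch $a$ makes up for the one removed from batch $i$.

\smallskip
In both cases batches $1,\dots,i$ now satisfy the conditions of a $(k-1)$-schedule, and $s_i$ has not changed. So we can continue with batch $i+1$.
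\end{proof}

Applying the two lemmas for $k=1,\dots,n$, we arrive at the reduction announced in the introduction.

\begin{theorem}\label{thm: reduction}
For every $K$, the optimal throughput $N(K)$ equals the maximum of $\sum_i\min(b,L_n(x_i,s_i))$ over all sequences of at most $K$ start times
with $s_{i+1}\ge s_i+p$.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Maximizing Throughput with a Batch Budget}
\label{sec: algorithm}

All nonzero entries of our tables have $s<T=4n^2$. Computing the $n$ tables entry by entry therefore takes time $O(nT^2)=O(n^5)$.
We reduce this to $O(n^3)$ by storing each table in space $O(T)$ and updating it in time $O(T)$.

\paragraph{Representing a table.}
For each $x<T$ we store $w(x)$ and a multiset $D(x)$ of integers larger than $x+1$, such that
\[
	\Delta(x,s)\;=\;|\{\,\delta\in D(x):\delta>s\,\}| \qquad\mbox{for all } s>x .
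\]
Such a multiset exists by Lemma~\ref{lem: monge}, and in table $L_k$ its elements are at most $\ell_k+1$. An entry is recovered as
$L(x,s)=w(s)+\sum_{y=x}^{s-1}\Delta(y,s)$. By Lemma~\ref{lem: jumps}(i),
\[
	|D(x)|\;=\;\Delta(x,x+1)\;=\;J(x+1)+w(x)-w(x+1)\;\le\; 1+w(x)-w(x+1).
\]
The sum of these bounds telescopes, so the multisets have total size at most $T+w(0)\le T+n$. We keep them as unsorted lists.

\begin{lemma}\label{lem: phi}
Given this representation and $c\ge1$, the values $\varphi_c(x)$ for all $x<T$ can be computed in time $O(T)$.
\end{lemma}

\begin{proof}
We move two pointers $x\le s$ to the right. We maintain $M=\sum_{y=x}^{s-1}\Delta(y,s)$, so that $L(x,s)=w(s)+M$, and
an array $C$ in which $C[\delta]$ counts the occurrences of $\delta$ in $D(x),\dots,D(s-1)$.
To increment $s$, add $|D(s)|-C[s+1]$ to $M$ and add the elements of $D(s)$ to $C$.
To increment $x$ when $x<s$, subtract $\Delta(x,s)$ from $M$ and remove the elements of $D(x)$ from $C$.

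For each $x$ in turn, increment $s$ until $L(x,s)\ge c$ or $s=T$. This determines $\varphi_c(x)$. Then increment $x$, first incrementing $s$ if $s=x$.
Since $\varphi_c$ is non-decreasing, $s$ never has to move back. Each list is scanned a constant number of times.
\end{proof}

\paragraph{Algorithm~\MaxBatch.}
Normalize the instance, and start with $w\equiv0$ and all lists empty. For $k=1,\dots,n$, with $r=r_k$ and $\ell=\ell_k$, do the following.
The labels (a), (b) and (c) refer to the three cases in~(\ref{eqn: differences}).
\begin{enumerate}
\item Compute $\varphi$ using Lemma~\ref{lem: phi}.
\item Scan $t=0,\dots,\ell$ to find the steady times and the orbit points. For each orbit point $t\ge r+p$, record an orbit point $t'$ with $\varphi(t')=t$,
	taking $t'=t-p$ if $t$ is steady.
\item Set $\gamma(\ell+1)=\ell+1$. For $x=\ell,\dots,0$, set $\gamma(x)$ to $x$ in case~(a), to $\max(D(x)\cup\{x+1\})$ in case~(b),
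	and to $\max(D(x)\cup\{\gamma(x+1)\})$ in case~(c). (For $x=\ell$ the last two formulas agree.)
\item For each $x<\ell$, let $z=\gamma(x+1)$ and change $D(x)$ as follows. In case~(a), insert $z$. In case~(b), delete one largest element, if there is any, and insert $z$.
	In case~(c), replace one largest element by $z$ if that element exceeds $z$. Discard the new element if it equals $x+1$.
\item Increment $w(t)$ for every steady $t\in[r,\ell]$.
\end{enumerate}
Then compute $\varphi_1,\dots,\varphi_b$ for the final table $L_n$, with $\varphi_c(x)=\infty$ for $x\ge T$. Set $E(u,0)=0$ for $u=0,\dots,n$, and
$E(0,v)=\infty$ for $v=1,\dots,n$. For $u,v=1,\dots,n$, compute
\begin{equation}\label{eqn: final}
	E(u,v)\;=\;\min_{1\le c\le\min(b,v)}\varphi_c\big(E(u-1,v-c)\big).
\end{equation}
For each $K\le n$, output the largest $v$ with $E(K,v)<\infty$.

\paragraph{Correctness and running time.}
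The function $\gamma$ in the proof of Lemma~\ref{lem: monge} is the maximum of $\tau(x)$ and all elements of $D(x),\dots,D(\tau(x)-1)$.
Step~3 computes it, with values above $\ell$ replaced by $\ell+1$. For $x<s\le\ell$, inserting $z$ into $D(x)$ adds $1-\chi(s)$ to $\Delta(x,s)$, and
deleting a largest element turns $\Delta(x,s)$ into $\max\{\Delta(x,s)-1,0\}$. So Step~4 implements~(\ref{eqn: differences}).
It changes nothing when $x+1<r+p$, and it leaves $\Delta(x,s)=0$ for $s>\ell$. Step~5 is~(\ref{eqn: update}) for $x=s$.
Thus iteration $k$ produces the representation of $L_k$, and it takes time $O(T)$.

Batches without credits can be deleted from an $n$-schedule, since earlier entry times never decrease table entries.
As the functions $\varphi_c$ are non-decreasing, induction on $u$ shows that $E(u,v)$ is the earliest completion time of an $n$-schedule with value $v$ and at most $u$ batches.
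By Theorem~\ref{thm: reduction}, no $n$-schedule has value above $n$, and the output for $K$ is $N(K)$.
The $n$ iterations take time $O(nT)$, the functions $\varphi_c$ take time $O(bT)$, and recurrence~(\ref{eqn: final}) takes time $O(bn^2)$. The total is $O(n^3)$.

\paragraph{Recovering a schedule.}
We keep the data of all $n$ iterations. Given $K$, we trace back an optimal $n$-schedule from~(\ref{eqn: final}); it has at most $n$ batches.
We then apply Lemma~\ref{lem: credits to jobs} for $k=n,\dots,1$.

In one application we evaluate $L(x_i,s_i)$ and $\tau(x_i)$ for each batch $i$ by scanning $[x_i,s_i]$. These intervals are disjoint, so all evaluations take time $O(T)$.
An orbit ending at $\tau(x_i)$ is read from the pointers of Step~2 and has at most $T/p+1=O(n)$ points. Hence repairing one batch takes time $O(n)$, and one application
takes time $O(n^2)$. At the end we have a $0$-schedule, that is, an ordinary schedule, with throughput $N(K)$. By Lemma~\ref{lem: normalize} its nonempty batches, started as early as possible, form an optimal schedule of the original instance.
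We have proved our main result.

\begin{theorem}\label{thm: main}
For $n$ equal-length jobs with release times and deadlines, and any capacity $b$, Algorithm~\MaxBatch\ computes the optimal throughputs $N(1),\dots,N(n)$
in time $O(n^3)$. For any given budget $K$, an optimal schedule is found within the same time.
In particular, $1\,|\,\mbox{\rm p-batch},\,b<n,\,r_j,\,p_j=p\,|\sum U_j$ can be solved in time $O(n^3)$.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Trading Batches for Throughput}
\label{sec: tradeoff}

\paragraph{Throughput requirement.}
The roles of the two criteria can be reversed. To complete at least $v$ jobs with as few batches as possible, we look up the smallest $K$ with $N(K)\ge v$.

\begin{corollary}
Given $v$, in time $O(n^3)$ we can find a schedule with the fewest batches among those that complete at least $v$ jobs, or determine that there is none.
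\end{corollary}

\paragraph{Diminishing returns.}
The table also determines the shape of the tradeoff. The next proof is the usual exchange of tails between two paths in a Monge graph (compare~\cite{AST94}).
Some care is needed because $\min(b,L_n)$ need not satisfy~(\ref{eqn: monge}).

\begin{theorem}\label{thm: concave}
For every instance and every $K\ge1$ we have $N(K+1)-N(K)\le N(K)-N(K-1)$.
\end{theorem}

\begin{proof}
Let $L=L_n$ and $\lambda=\min(b,L)$. By Theorem~\ref{thm: reduction}, there are sequences of start times $P=(s_1,\dots,s_{K-1})$ and $Q=(s'_1,\dots,s'_{K+1})$
of values $N(K-1)$ and $N(K+1)$; if necessary, we pad them with batches at the end. Denote their entry times by $x_i$ and $x'_i$.
We may assume that $L(x_i,y)<b$ whenever $x_i\le y<s_i$. Indeed, going from left to right, we can move each batch of $P$ that violates this condition to the first such $y$ with $L(x_i,y)\ge b$, and no value is lost.
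We will construct two sequences of length $K$ whose total value is at least that of $P$ and $Q$.

If $s'_{i+1}>s_i$ for all $i\le K-1$, move the last batch of $Q$ to the end of $P$. Its entry time does not increase, so we are done.
Otherwise, let $i$ be the smallest index with $s'_{i+1}\le s_i$, and consider the sequences
\[
	(s_1,\dots,s_{i-1},s'_{i+1},\dots,s'_{K+1}) \qquad\mbox{and}\qquad (s'_1,\dots,s'_i,s_i,\dots,s_{K-1}).
\]
Write $x=x_i$, $x'=x'_{i+1}$, $s'=s'_{i+1}$ and $s=s_i$. By the choice of $i$ we have $x\le x'\le s'\le s$, so both sequences are valid. It remains to check that
\[
	\lambda(x,s')+\lambda(x',s)\;\ge\;\lambda(x,s)+\lambda(x',s').
\]
This is an equality if $s'=s$. If $s'<s$, then $L(x',s')\le L(x,s')<b$. The inequality is now immediate when $L(x',s)\ge b$.
When $L(x',s)<b$, its left-hand side equals $L(x,s')+L(x',s)$, which is at least $L(x,s)+L(x',s')$ by~(\ref{eqn: monge}).
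\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Final Comments}
\label{sec: final comments}

We have shown that the whole tradeoff between throughput and the number of batches, for equal-length jobs on one batching machine,
is concave and can be computed in time $O(n^3)$. Several questions are left open.
\begin{itemize}
\item Can the running time be brought close to $O(n^2)$ for every $b$, as it is for feasibility~\cite{CKS10} and for $b=1$~\cite{Vak13}?
	Our algorithm rescans a table of size $\Theta(n^2)$ for each job, even when few entries change. It may be possible to charge the work to the changes.
\item Our method does not handle job weights, because Lemma~\ref{lem: credits to jobs} treats all jobs and credits as interchangeable.
	The bounds of Baptiste~\cite{Bap99,Bap00} for weighted throughput are not improved here.
\item For a serial batching machine the known dynamic programs~\cite{Bap00} have even higher degree. There the length of a batch depends on its contents,
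	and we do not know whether jobs can still be eliminated one at a time.
\end{itemize}

\begin{thebibliography}{99}\small

\bibitem{AST94}
A.~Aggarwal, B.~Schieber and T.~Tokuyama.
Finding a minimum-weight $k$-link path in graphs with the concave Monge property and applications.
\emph{Discrete \& Computational Geometry} 12:263--280, 1994.

\bibitem{AH26}
S.~Albers and G.~W. van der Heijden.
Scheduling to maximize weighted throughput with an active-time budget.
arXiv:2608.29418, 2026.

\bibitem{Bap99}
P.~Baptiste.
Polynomial time algorithms for minimizing the weighted number of late jobs on a single machine with equal processing times.
\emph{Journal of Scheduling} 2:245--252, 1999.

\bibitem{Bap00}
P.~Baptiste.
Batching identical jobs.
\emph{Mathematical Methods of Operations Research} 52:355--367, 2000.

\bibitem{BKR96}
R.~E. Burkard, B.~Klinz and R.~Rudolf.
Perspectives of Monge properties in optimization.
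\emph{Discrete Applied Mathematics} 70:95--161, 1996.

\bibitem{Car81}
J.~Carlier.
Probl\`emes d'ordonnancement \`a dur\'ees \'egales.
\emph{QUESTIO} 5:219--228, 1981.

\bibitem{CGK14}
J.~Chang, H.~N. Gabow and S.~Khuller.
A model for minimizing active processor time.
\emph{Algorithmica} 70:368--405, 2014.

\bibitem{CDJKK06}
M.~Chrobak, C.~D\"urr, W.~Jawor, {\L}.~Kowalik and M.~Kurowski.
A note on scheduling equal-length jobs to maximize throughput.
\emph{Journal of Scheduling} 9:71--73, 2006. Longer version: arXiv:cs/0410046.

\bibitem{CGLN14}
M.~Chrobak, M.~Golin, T.-W. Lam and D.~Nogneng.
Scheduling with gaps: new models and algorithms.
arXiv:1410.7092, 2014.

\bibitem{CKS10}
A.~Condotta, S.~Knust and N.~V. Shakhlevich.
Parallel batch scheduling of equal-length jobs with release and due dates.
\emph{Journal of Scheduling} 13:463--477, 2010.

\bibitem{ELRSSS08}
G.~Even, R.~Levi, D.~Rawitz, B.~Schieber, S.~Shahar and M.~Sviridenko.
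Algorithms for capacitated rectangle stabbing and lot sizing with joint set-up costs.
\emph{ACM Transactions on Algorithms} 4(3), 2008.

\bibitem{HM25}
K.~Heeger and H.~Molter.
Minimizing the number of tardy jobs with uniform processing times on parallel machines.
In \emph{Proc. STACS}, LIPIcs 327, article 47, 2025.

\bibitem{IG86}
Y.~Ikura and M.~Gimple.
Efficient scheduling algorithms for a single batch processing machine.
\emph{Operations Research Letters} 5:61--65, 1986.

\bibitem{JSW97}
K.~Jansen, P.~Scheffler and G.~Woeginger.
The disjoint cliques problem.
\emph{RAIRO Recherche Op\'erationnelle} 31:45--66, 1997.

\bibitem{KK13}
F.~Koehler and S.~Khuller.
Optimal batch schedules for parallel machines.
In \emph{Proc. WADS}, 2013.

\bibitem{Tis15}
A.~Tiskin.
Fast distance multiplication of unit-Monge matrices.
\emph{Algorithmica} 71:859--888, 2015.

\bibitem{Vak13}
N.~Vakhania.
A study of single-machine scheduling problem to maximize throughput.
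\emph{Journal of Scheduling} 16:395--403, 2013.

\end{thebibliography}

\end{document}
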